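\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ff}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Optimal repair of scalar MDS codes:\\ The asymptotics of the smallest sub-packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear $(n,k)$ MDS code over $\ff_{q^l}$ is a scalar minimum storage regenerating (MSR) code if every node can be repaired from any $d$ other nodes with bandwidth equal to the cut-set bound. For fixed $d-k$, Tamo, Ye, and Barg (2017) placed the smallest sub-packetization $l$ of such codes between $e^{(1+o(1))k\log k}$ and $e^{(1+o(1))n\log n}$. Recent work has found the minimum for Reed-Solomon (RS) codes of length up to about $d^2$. For general scalar codes the gap has remained.

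We prove a lower bound for all scalar codes and all lengths, with $k\ge4$ and $d\to\infty$. It shows that the minimum is $e^{(1+o(1))n\log n}$ for $n\le d^2$, and $e^{\Theta(d^2\log d)}$ for $d^2\le n\le d^{O(1)}$. For arbitrary $n$ the minimum is $e^{(1+o(1))t\log t}$, up to an arbitrarily small relative change of $n$ and $d$, where $t$ is the smallest number of rows of a $d$-disjunct matrix with $n$ columns. The proof rests on a structure theorem: a nearly optimal code that improves on the exponent $n\log n$ is, apart from a vanishing fraction of its nodes, an evaluation code on a curve of genus zero or one.
\end{abstract}

\section{Introduction}

\subsection{Scalar MSR codes and the cut-set bound}
A storage system based on an $(n,k)$ maximum distance separable (MDS) code keeps each coordinate of a codeword on its own node. When a node fails, its contents are rebuilt from messages sent by $d$ helper nodes. Suppose that a node holds $l$ symbols of $\ff_q$, and put
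$$s=d+1-k.$$
The cut-set bound of Dimakis et al.\ \cite{Dimakis} says that the messages contain at least $dl/s$ symbols in total. The number $l$ is called the sub-packetization. We ask how small it can be when the bound is attained by a \emph{scalar} code, that is, a code that is linear over $E=\ff_{q^l}$. The study of repair for such codes goes back to \cite{Shanmugam,GW}.

\begin{definition}[Scalar MSR code]\label{def:msr}
Let $C\subseteq E^n$ be an $E$-linear $(n,k)$ MDS code and let $k<d<n$. A \emph{pair} $(i,H)$ consists of a node $i\in[n]$ and a set $H\subseteq[n]\setminus\{i\}$ of size $d$. An \emph{optimal repair scheme} for $(i,H)$ is a collection of maps $\phi_j:E\to M_j$, $j\in H$, such that $(\phi_j(c_j))_{j\in H}$ determines $c_i$ for every $c\in C$, and $\sum_{j\in H}\log_q|M_j|=dl/s$. The maps are required to be $\ff_q$-linear unless $q$ is prime, in which case they may be arbitrary. We call $C$ a \emph{scalar MSR code} if every pair has an optimal repair scheme. The least $l$ for which such a code exists is denoted by $l_q(n,k,d)$.
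\end{definition}

Nonlinear repair over any field is covered by taking $q$ to be the characteristic. Logarithms are natural unless a base is shown.

\subsection{Earlier bounds on the sub-packetization}
Tamo, Ye, and Barg \cite{TYB} gave the first scalar MSR codes, which are RS codes, together with a lower bound for all scalar codes under linear repair. Their main theorem states that for fixed $s\ge2$ and $n,k\to\infty$,
\begin{equation}\label{eq:tyb}
(1+o(1))\,k\log k\le\log l_q(n,k,d)\le(1+o(1))\,n\log n .
\end{equation}
The two sides agree only when the rate tends to one.

Later progress concerns RS codes. Qiu et al.\ \cite{Qiu} removed a congruence condition from the construction. Let $G_s(n)$ be the least product of $n$ pairwise coprime integers that are all at least $s$, and let $k\ge3$. Fang et al.\ \cite{Fang} showed that the minimum over RS codes is $sG_s(n)$ when $4(n+1)\le d(d+2)$. Using cover-free families, they also showed that its logarithm is $\Theta(\log n\log\log n)$ for fixed $k$ and $d$. Li \cite{Li} obtained the value $sG_s(n)$, first for $n\le2d-2$ and then for $n\le(1-\eps)d^2$ with $d$ large. Li also proved that an optimal nonlinear scheme for an RS code induces one that is linear over the prime field.

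These lower bounds use the cross-ratios of the evaluation points, and a general MDS code has no evaluation points. To our knowledge, the left side of \eqref{eq:tyb} is still the best published bound for the class of codes considered in \cite{TYB}. For example, at rate $1/2$ and $d=k+1$ it leaves open whether some scalar code needs only about the square root of the sub-packetization of the best RS code.

\subsection{Our results}
The answer involves a classical quantity from group testing.

\begin{definition}
A family of subsets of $[n]$ is \emph{$d$-disjunct} if, for every $i\in[n]$ and every $H\subseteq[n]\setminus\{i\}$ with $|H|\le d$, some member contains $i$ and is disjoint from $H$. The smallest size of such a family is $t(n,d)$.
\end{definition}

The function $t$ is nondecreasing in both arguments, and $\min(n,d+1)\le t(n,d)\le n$. The following upper bounds are known \cite{EFF,KS}:
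\begin{equation}\label{eq:tup}
t(n,d)=O(d^2\log n),\qquad t(n,d)=O_c(d^2)\ \text{ for }n\le d^c .
\end{equation}
In the other direction, as $d\to\infty$,
\begin{equation}\label{eq:tlow}
t(n,d)\ge\min\big(n,(1-o(1))d^2\big),\qquad t(n,d)=\Omega\Big(\frac{d^2\log n}{\log d}\Big)\ \text{ for }n\ge d^2 .
\end{equation}
The first bound in \eqref{eq:tlow} is the asymptotic Erd\H{o}s--Frankl--F\"uredi conjecture, proved by Huang and Liu \cite{HL}; see also \cite{HZ}. The second is from \cite{DR,Furedi}. We use \eqref{eq:tlow} only in Corollary~\ref{cor:main}.

\begin{enumerate}[(1)]
\item {\bf The structure of codes with small sub-packetization:} Suppose that a scalar MSR code has $\log l\le(1-\eps)n\log n$, and that $\log l$ is at most a constant times the upper bound in \eqref{eq:main} below. We show in Theorem~\ref{thm:structure} that, after shortening in $O(\sqrt d)$ nodes and puncturing in $o(n)$ nodes, it is a generalized RS code or an evaluation code on a curve of arithmetic genus one.

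\vspace*{.1in}\item {\bf Main result:} From a code on such a curve we extract a disjunct family. This gives the following theorem, in which $s$ may vary freely.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $d_0$ such that the following holds. Let $q$ be a prime power, let $4\le k<d<n$, and let $d\ge d_0$. Put $t_0=t(n,d)$ and $t_\eps=t(\lceil(1-\eps)n\rceil,\lceil(1-\eps)d\rceil)$. Then
\begin{equation}\label{eq:main}
(1-\eps)\,t_\eps\log t_\eps\le\log l_q(n,k,d)\le(1+\eps)\,t_0\log t_0 .
\end{equation}
The upper bound is achieved by RS codes with linear repair.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\to\infty$ and write $l=l_q(n,k,d)$. Uniformly in $q$ and $4\le k<d$:
\begin{enumerate}[(a)]
\item if $n\le(1+o(1))d^2$, then $\log l=(1+o(1))\,n\log n$;
\item if $d^2\le n\le d^c$ for a constant $c$, then $\log l=\Theta_c(d^2\log d)$;
\item for all $n\ge d^2$ we have $\log l=\Omega(d^2\log n)$.
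\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In (a), \eqref{eq:tlow} gives $(1-3\eps)n\le t_\eps\le t_0\le n$ for each fixed $\eps$ and large $d$. For (b) and (c), take $\eps=1/2$ and use \eqref{eq:tup} and \eqref{eq:tlow}.
\end{IEEEproof}

\vspace*{.1in}\item {\bf Discussion:} The right side of \eqref{eq:tyb} is thus the true value up to length $d^2$, and in particular at every constant rate. This range is asymptotically the largest possible; see Sec.~\ref{sec:upper}. At greater lengths RS codes remain optimal among scalar codes in the sense of \eqref{eq:main}. The new part of Theorem~\ref{thm:main} is the lower bound, since the upper bound follows from the construction in \cite{Fang,Li}. Table~\ref{tab} compares the results.

Our bounds concern the leading term of $\log l$ and do not give the exact value of $l$. They do not cover $k=3$ or bounded $d$. Outside the range (a) we have not shown that $t_\eps$ can be replaced by $t_0$. This would follow from a continuity property of $t(n,d)$ alone.
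\end{enumerate}

\begin{table}[ht]
\caption{Bounds on the smallest sub-packetization}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}\hline
Source & Codes & Range & Result\\\hline
\cite{TYB} & all scalar & $s$ fixed & $k\log k\lesssim\log l\lesssim n\log n$\\
\cite{Fang} & RS & $4(n+1)\le d(d+2)$ & $l=sG_s(n)$\\
\cite{Li} & RS & $n\le(1-\eps)d^2$ & $l=sG_s(n)$\\
\cite{Fang} & RS & $k,d$ fixed & $\log l=\Theta(\log n\log\log n)$\\\hline
this paper & all scalar & $n\le(1+o(1))d^2$ & $\log l\sim n\log n$\\
this paper & all scalar & every $n$ & \eqref{eq:main}\\\hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}
Sec.~\ref{sec:upper} records the upper bound. Sec.~\ref{sec:conj} assigns a prime divisor of $l$ to each pair $(i,H)$. Sec.~\ref{sec:curves} shows that, when nodes share primes over a large set of helpers, those helpers lie on a curve. Sec.~\ref{sec:large} supplies the large sets. Sec.~\ref{sec:lower} proves the structure theorem and the lower bound.

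\section{A construction from disjunct families}\label{sec:upper}
We use the following extension of the construction in \cite{TYB}.

\begin{theorem}[\cite{Fang,Li}]\label{thm:cons}
Let $3\le k<d<n$. Suppose that positive integers $a_1,\dots,a_n$ satisfy
$$\lcm(a_j:j\in H\cup\{i\})\ge s\lcm(a_j:j\in H)$$
for every pair $(i,H)$. Then for every $q$ there is an $(n,k)$ RS code with $l=s\lcm(a_1,\dots,a_n)$ that has an optimal linear repair scheme for every pair.
\end{theorem}

Let $A_1,\dots,A_t$ be $d$-disjunct, with $t=t(n,d)>s$. Let $p_1,\dots,p_t$ be the first $t$ primes that are at least $s$; they are among the first $2t$ primes. The integers $a_x=\prod_{u:x\in A_u}p_u$ satisfy the hypothesis of Theorem~\ref{thm:cons}. By the prime number theorem,
$$\log l\le\log s+\sum_{u=1}^t\log p_u\le(1+o(1))\,t\log t .$$
This is the upper bound in \eqref{eq:main}.

If $n\ge d^2$, place the nodes in an affine plane of prime order $(1+o(1))\sqrt n$. The lines of $d+1$ parallel classes form a $d$-disjunct family, so $t(n,d)\le(1+o(1))d\sqrt n$. Hence the formula in Corollary~\ref{cor:main}(a) fails when $n\ge(1+\eps)d^2$ for a fixed $\eps>0$.

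\section{Optimal repair and conjugate codes}\label{sec:conj}
We write $X+i$, $X-i$ and $X-B$ for adding and removing nodes. For an MDS code $D$, let $D|_X$ be its restriction to the nodes in $X$. Let $D_B$ be the shortened code, formed of the codewords that vanish on $B$. It is an MDS code on the remaining nodes. We extend scalars to the algebraic closure $\bar E$ when convenient.

If $D$ has dimension $a$, the columns of a generator matrix define points $P_x\in\PP^{a-1}$ in general position. We call them the \emph{points of $D$}. Codewords are linear forms on this space, and shortening in $B$ is projection from the points of $B$. Two codes are \emph{equivalent} if one is obtained from the other by rescaling coordinates. This holds exactly when a projectivity takes the points of one code to the corresponding points of the other. It also holds exactly when the duals are equivalent.

For each prime power $p^e>1$ dividing $l$, consider the automorphism $y\mapsto y^{q^{l/p^e}}$ of $\bar E$. Its order on $E$ is $p^e$, and we say that it \emph{belongs to} $p$. Let $\cT$ be the set of these automorphisms, so that $|\cT|\le\log_2l$. If two of them belong to the same prime, the one of smaller order is a power of the other.

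A code $D$ over $E$ is \emph{$\tau$-stable} if it is equivalent to its conjugate $D^\tau$. Stability passes to powers of $\tau$, to the dual code, and to restricted and shortened codes. A projectivity of $\PP^{a-1}$ is determined by $a+1$ points in general position. Therefore
\begin{equation}\label{eq:glue}
D|_X\text{ and }D|_Y\text{ are $\tau$-stable},\ \ |X\cap Y|\ge\dim D+1\quad\Longrightarrow\quad D|_{X\cup Y}\text{ is $\tau$-stable}.
\end{equation}

\begin{definition}
Let $i\notin X$. We say that $\tau\in\cT$ \emph{separates $i$ from $X$} in $C$ if $C_i|_X$ is $\tau$-stable and $C|_{X+i}$ is not. A maximal such set $X$ is a \emph{$(\tau,i)$-block}.
\end{definition}

Separation forces $|X|\ge k+1$. By \eqref{eq:glue}, if $C_i|_Y$ is $\tau$-stable and $Y$ has at least $k$ nodes in a $(\tau,i)$-block, then $Y$ lies in that block. In particular, distinct $(\tau,i)$-blocks share fewer than $k$ nodes, and a set from which $\tau$ separates $i$ lies in a unique block.

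The next lemma is our only use of the repair property. The field $K$ in its proof comes from \cite{TYB}. For RS codes, the fact that the fibers are cosets is due to Li \cite{Li}.

\begin{lemma}\label{lem:sep}
Let $k\ge3$. If $(i,H)$ has an optimal repair scheme, then some $\tau\in\cT$ separates $i$ from $H$.
\end{lemma}
\begin{IEEEproof}
Let $S\subset H$ have size $s$. The codewords that vanish on $H-S$ form a one-dimensional space, on which $c_i$ and each $c_j$, $j\in S$, are bijections onto $E$. The messages from $S$ distinguish these codewords, so $\prod_{j\in S}|M_j|\ge|E|$. Since $\prod_{j\in H}|M_j|=|E|^{d/s}$, equality holds for every $S$. As $s<d$, it follows that $|M_j|=|E|^{1/s}$ for all $j$. The one-dimensional space maps bijectively onto $\prod_{j\in S}M_j$, so every fiber of every $\phi_j$ has $|E|^{1-1/s}$ elements.

Fix $J\subset H$ of size $k-1$. There are nonzero coefficients such that every codeword satisfies
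$$c_h=a_{hi}c_i+\sum_{j\in J}a_{hj}c_j,\qquad h\in H-J .$$
Choose a fiber $\Phi_j$ of each $\phi_j$. The codewords with $c_j\in\Phi_j$ for all $j\in H$ have the same $c_i$, so there are at most $\prod_{j\in J}|\Phi_j|$ of them. There are $|E|^{d/s}$ choices of fibers, and $d/s+(k-1)(1-1/s)=k$. Hence this bound is attained for every choice. It follows that $\sum_{j\in J}a_{hj}\Phi_j$ lies in a translate of $\Phi_h$.

Finite sets $A,A'$ whose sumset has size $|A|=|A'|$ are cosets of one subgroup. Indeed, once both are translated to contain $0$, each equals the sumset. Since $|J|\ge2$, the sets $a_{hj}\Phi_j$, $j\in J$, and $\Phi_h$ are therefore cosets of one subgroup. Changing one fiber at a time, we see that the fibers of each $\phi_j$ are the cosets of a subgroup $U_j$, and that $a_{hj}U_j=U_h$. In both cases of Definition~\ref{def:msr} these subgroups are $\ff_q$-spaces.

Rescale the coordinates so that all $U_j$ equal the same space $U\ne0$, and $a_{h_0i}=1$ for some $h_0$. The set $K=\{a\in E:aU\subseteq U\}$ is a field that contains $\ff_q$ and all $a_{hj}$ with $j\in J$. Some $a_{h_1i}$ lies outside $K$. Otherwise a codeword that vanishes on $J$ and has $0\ne c_i\in U$ would produce the same messages as the zero codeword.

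The group $\mathrm{Gal}(E/K)$ is generated by members of $\cT$, so some $\tau\in\cT$ fixes $K$ and moves $a_{h_1i}$. This $\tau$ fixes $C_i|_H$. For $j\in J$ it moves the ratio $a_{h_1i}a_{h_0j}/(a_{h_0i}a_{h_1j})$, which does not change when coordinates are rescaled. So $C|_{H+i}$ is not $\tau$-stable.
\end{IEEEproof}

\begin{lemma}\label{lem:basic}
Let $C$ be an MDS code of dimension $k\ge3$, and let $\tau\in\cT$.
\begin{enumerate}[(a)]
\item Let $i,j\in T$ be distinct. If $C_i|_{T-i}$ and $C_j|_{T-j}$ are $\tau$-stable, then so is $C|_T$. Consequently, the automorphisms belonging to one prime separate at most one node $i\in T$ from $T-i$.
\item If $\tau$ separates $i$ from $X$ in $C$, and $B\subset X$ has $|B|\le k-3$, then $\tau$ separates $i$ from $X-B$ in $C_B$.
\item If $|Y|=k+\rho$, then at most $\rho^2$ nodes $i\in Y$ are separated by $\tau$ from a subset of $Y$.
\end{enumerate}
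\end{lemma}
\begin{IEEEproof}
Let $V=(C|_T)^\perp$, of dimension $|T|-k$. We may assume that this is at least $2$, since otherwise $C|_T$ is stable. The dual of $C_B|_{T-B}$ is $V|_{T-B}$. For (a), apply \eqref{eq:glue} to $V|_{T-i}$ and $V|_{T-j}$. For the consequence, apply this to the automorphism of smaller order. For (b), take $T=X+i$. If $V|_{T-B}$ were stable, then \eqref{eq:glue} and the stability of $V|_{T-i}$ would make $V$ stable.

For (c), suppose that $\tau$ separates $i$ from $T-i$, where $i\in T\subseteq Y$. Let $Q_x$ be the columns of a generator matrix of $V$. There is an invertible matrix $A$ such that $AQ_x$ is proportional to $Q_x^\tau$ for $x\in T-i$, but not for $x=i$. Thus a suitable $2\times2$ minor of $[AQ_x\ \,Q_x^\tau]$, as a function of $x$, is supported exactly on $i$. Extension by zeros embeds $V$ in $V_Y=(C|_Y)^\perp$. So the $i$th unit vector lies in the span of the coordinatewise products of vectors of $V_Y$ and $V_Y^\tau$. This span has dimension at most $\rho^2$.
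\end{IEEEproof}

\section{Shared primes and curves of genus at most one}\label{sec:curves}
By a \emph{curve} we mean an integral Gorenstein projective curve $\Gamma$ over $\bar E$ of arithmetic genus $g\in\{0,1\}$. We use the following standard facts.
\begin{itemize}
\item A line bundle $M$ of positive degree has $h^0(M)=\deg M+1-g$. It is very ample if $\deg M\ge2g+1$ \cite{CFHR}.
\item Evaluating $H^0(M)$ at distinct smooth points $R_x$ gives a code, defined up to equivalence. By Serre duality, its dual is the evaluation code of $\omega_\Gamma(\sum_xR_x)\otimes M^{-1}$.
\item An automorphism that fixes five smooth points is the identity. Indeed, it lifts to the normalization, which has genus at most one.
\end{itemize}
A \emph{normal curve} in $\PP^{k-1}$ is a curve embedded by the complete linear system of a line bundle of degree $k-1+g$. A node $x$ \emph{lies on} it if $P_x$ is one of its smooth points. When $g=0$, the restriction of the code to such nodes is a generalized RS code.

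The quadrics in the next proof are the critical quadrics of multi-view geometry, where elliptic quartics arise in a similar way; see Hartley and Kahl \cite{HK}.

\begin{proposition}\label{prop:curve}
Let $C$ be an MDS code of dimension $k\ge4$, and let $|X|\ge4k$. Suppose that four distinct nodes $i_1,j_1,i_2,j_2$ are separated from $X$. Suppose also that for $u=1,2$ the automorphisms separating $i_u$ and $j_u$ belong to the same prime $p_u\ge5$. Then all but at most $3k$ nodes of $X$ lie on one normal curve.
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: Dimension four.} Let $Z_0\subset X$ have size $k-4$, and put $D=C_{Z_0}$ and $X'=X-Z_0$. In this step $P_x\in\PP^3$ are the points of $D$. We claim that the points of $X'$ lie on two distinct quadrics. Any quadric through them is irreducible, because a plane contains at most three of them.

Let $\{i,j\}=\{i_u,j_u\}$, and let $\tau$ be the automorphism of smaller order among the two. By Lemma~\ref{lem:basic}(b), the codes $D_i|_{X'}$ and $D_j|_{X'}$ are $\tau$-stable, while $D|_{X'+i+j}$ is not. By Lemma~\ref{lem:basic}(a) we may name the nodes so that $D_i|_{X'+j}$ is not $\tau$-stable.

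For $e=0,1,2,3$ choose linear isomorphisms $\psi_{i,e}:D_i^{\tau^e}\to D_i$ and $\psi_{j,e}:D_j^{\tau^e}\to D_j$ that rescale the coordinates in $X'$, taking the identity for $e=0$. The two-dimensional space of forms $\psi_{i,e}(D_{\{i,j\}}^{\tau^e})$ defines a line $\ell_e$ through $P_i$, and $\ell_0$ is the line $P_iP_j$. These four lines are distinct. Indeed, if $\ell_e=\ell_{e'}$ with $e<e'$, then $\psi_{i,e'}^{-1}\psi_{i,e}$ also rescales coordinate $j$, so $D_i|_{X'+j}$ is $\tau^{e'-e}$-stable. This is impossible, because $p_u\ge5$ and so $\tau$ is a power of $\tau^{e'-e}$ on $E$.

Fix $e\ge1$ and a basis $w_1,w_2$ of $D_{\{i,j\}}^{\tau^e}$. Put $a_v=\psi_{i,e}w_v$ and $b_v=\psi_{j,e}w_v$ for $v=1,2$. The quadratic form $a_1b_2-a_2b_1$ vanishes at the points of $X'$ and on $\ell_e$. It is nonzero, since otherwise $(b_1,b_2)$ would be a multiple of $(a_1,a_2)$, and $\ell_e$ would pass through $P_j$.

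Suppose that only one quadric contains the points of $X'$. It contains three lines through $P_i$ and is irreducible, so it is singular at $P_i$. Applying this for $u=1$ and $u=2$ gives two singular points. An irreducible quadric surface has at most one, so the claim is proved.

The two quadrics meet in a complete intersection of degree four. If all its components were planar, it would contain at most eight of our points. So it is either an integral quartic of arithmetic genus one, with at most one singular point, or a twisted cubic together with a line. In both cases there is a normal curve $\Gamma_{Z_0}\subset\PP^3$ on which all but at most two nodes of $X'$ lie. Call those nodes \emph{exceptional} for $Z_0$.

\emph{Step 2: Dimension $k$.} Since $2\binom{|X|}{k-4}<\binom{|X|}{k-3}$, there is a set $Z\subset X$ of size $k-3$ such that no $z\in Z$ is exceptional for $Z-z$. Let $X^*$ consist of the nodes of $X-Z$ that are exceptional for none of the sets $Z-z$. Then $|X^*|\ge|X|-3(k-3)\ge k+9$.

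Let $R_x\in\PP^2$, $x\in X^*$, be the points of $C_Z$. For $z\in Z$, projection from the point of $z$ maps $\Gamma_{Z-z}$ isomorphically onto a plane curve of degree $2+g$ that is smooth at every $R_x$. By B\'ezout's theorem this plane curve $\Gamma$ does not depend on $z$. Let $R_z\in\Gamma$ be the image of the center of projection. It is smooth and differs from all $R_x$, $x\in X^*$.

Under this isomorphism $C_{Z-z}$ becomes $H^0(\cO_\Gamma(1)(R_z))$, and its subspace $C_Z$ becomes $H^0(\cO_\Gamma(1))$. The evaluation maps at the points $R_x$ are compatible for all $z$, because they agree on $C_Z$. Since $C=\sum_{z\in Z}C_{Z-z}$, the code $C|_{X^*}$ is contained in the evaluation code of
$$L=\cO_\Gamma(1)\Big(\sum_{z\in Z}R_z\Big).$$
We have $\deg L=k-1+g$ and $h^0(L)=k$, so the two codes are equal.
\end{IEEEproof}

We also need the fact that an evaluation code determines its curve.

\begin{lemma}\label{lem:iso}
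Let $|H|\ge14$. Let $R_x\in\Gamma$ and $R'_x\in\Gamma'$, $x\in H$, be distinct smooth points of two curves. Let $M,M'$ be line bundles on them with $h^0(M)=h^0(M')=a$, where $3\le a\le|H|-3$. If the two evaluation codes are equivalent, then there is an isomorphism $f:\Gamma\to\Gamma'$ with $f(R_x)=R'_x$ for all $x$ and $f^*M'\cong M$.
\end{lemma}
\begin{IEEEproof}
Passing to the dual codes preserves both the hypothesis and the conclusion, so assume $a\le|H|/2$. Shorten both codes in a set $S$ of $a-3$ nodes. This embeds $\Gamma$ and $\Gamma'$ as plane curves of degree at most three. After a projectivity they have $|H-S|\ge10$ common points, so they coincide. We obtain an isomorphism $f_S$ that matches the nodes of $H-S$ and identifies $M(-\sum_{x\in S}R_x)$ with $M'(-\sum_{x\in S}R'_x)$. Any two maps $f_S,f_{S'}$ agree at $|H-S-S'|\ge6$ smooth points, so they are equal. This common map matches all nodes, and hence identifies $M$ with $M'$.
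\end{IEEEproof}

\section{Most helper sets extend to large sets}\label{sec:large}
Proposition~\ref{prop:curve} has to be applied to a set $X$ that contains almost all nodes, while Lemma~\ref{lem:sep} provides only sets of size $d$. This section bridges the difference.

Fix $\eta\in(0,1)$ and let $d\to\infty$, with $k\ge4$ and $(1+\eta)d\le n\le d^{100}$. Implied constants may depend on $\eta$. A set is \emph{large} if it has at least $(1-\eta)n$ nodes. Put
$$b=\begin{cases}\lfloor\sqrt d\rfloor&\text{if $s=2$ and $n>d^{1.9}$},\\0&\text{otherwise.}\end{cases}$$
Suppose that $\tau$ separates $i$ from $H$. For $B\subset H$ with $|B|\le b$, let $X_B$ be the largest set $X\supseteq H$, $i\notin X$, such that $C_{B+i}|_{X-B}$ is $\tau$-stable. It exists by \eqref{eq:glue}, and $X_\emptyset$ is the block of $H$. We call the pair $(i,H)$ \emph{$\tau$-regular} if some $X_B$ is large, and \emph{$\tau$-irregular} otherwise.

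\begin{proposition}\label{prop:large}
Let $C$ be any $(n,k)$ MDS code over $E$, and let $\tau\in\cT$ belong to a prime $p\ge5$. The proportion of all pairs that are $\tau$-irregular is $o(1/\min(n,d^2))$, uniformly in $C$ and $\tau$.
\end{proposition}

The proof uses two auxiliary lemmas. The first is a form of the Johnson bound.

\begin{lemma}\label{lem:johnson}
A family of subsets of $[n]$, each of size at least $w\ge2\sqrt{un}$ and pairwise sharing at most $u$ elements, has at most $2n/w$ members.
\end{lemma}
\begin{IEEEproof}
Otherwise $N=\lfloor2n/w\rfloor+1$ members would cover at least $Nw-\binom N2u\ge3Nw/4>n$ elements.
\end{IEEEproof}

Let $K\subset E$ be the fixed field of $\tau$. A \emph{circle} is an image of $\PP^1(K)$ under $\mathrm{PGL}_2(E)$. Sending three points to $0,1,\infty$ shows that a two-dimensional MDS code is $\tau$-stable exactly when its points lie on a circle. A related restriction on circles in extensions of odd prime degree appears in \cite{Li}.

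\begin{lemma}\label{lem:circle}
Let $p\ge5$, let $\Lambda$ be a circle, and let $\beta\in\PP^1(E)\setminus\Lambda$. For each two-element subset of $\Lambda$, take the circle through it and $\beta$. Circles that come from different subsets do not meet outside $\Lambda\cup\{\beta\}$.
\end{lemma}
\begin{IEEEproof}
Assume $\Lambda=\PP^1(K)$. Then $\beta$ has degree at least $5$ over $K$. The map $y\mapsto1/(y-\beta)$ turns the circles through $\beta$ into affine $K$-lines in $E$. It sends any four points of $\Lambda$ to affinely independent points, since a dependence would give an equation of degree at most $3$ for $\beta$. Hence two different secant lines of the image of $\Lambda$ can meet only at a point of that image.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:large}]
\emph{Step 1: A first bound.} Let $\delta_0$ be the proportion of pairs that are separated by $\tau$ and whose block is not large. Put $u=\min(s-1,3)$. Choose a random pair $(i,H)$, and extend $H$ by $u$ random nodes to a set $Y\not\ni i$. Consider the event that $\tau$ separates $i$ from $H$ and the block of $H$ meets $Y$ only in $H$. Its probability is at least $(\eta/2)^3\delta_0$.

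Two $d$-subsets of $Y$ share at least $d-u\ge k$ nodes. So, given $i$ and $Y$, at most one choice of $H$ produces the event, and its probability is at most $\binom{d+u}{u}^{-1}$. If $s\le3$, Lemma~\ref{lem:basic}(c) shows in addition that at most $25$ nodes of a given set $Y+i$ can play the role of $i$. This gives a further factor $O(1/d)$. Therefore
\begin{equation}\label{eq:first}
\delta_0=O(d^{-3})\ \text{ if }s\ge3,\qquad\delta_0=O(d^{-2})\ \text{ if }s=2 .
\end{equation}
This proves the proposition unless $s=2$ and $n>d^{1.9}$, which we assume from now on. Thus $k=d-1$. Put
$$W=d^{0.3}\sqrt n,\qquad w=nd^{-1.01},$$
and note that $d\le W=o(n)$.

\emph{Step 2: Sets of intermediate size.} Call a separated pair \emph{narrow} if $|X_B|\le d+W$ for all $B\subset H$ with $|B|\le b$. An irregular pair that is not narrow has a set $B$ with
\begin{equation}\label{eq:mid}
d+W<|X_B|<(1-\eta)n .
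\end{equation}
List $H$ in random order. There are at most $(d+1)^b$ choices for the positions of $B$. For each choice, select $v=\lceil d^{0.55}\rceil$ other positions, and condition on $i$ and on the nodes in the remaining $d-v$ positions. Every candidate for $X_B$ contains these $d-v$ nodes. By \eqref{eq:glue}, two candidates share fewer than $k$ nodes, hence at most $v$ further nodes. Since $W\ge2\sqrt{vn}$, Lemma~\ref{lem:johnson} shows that at most $n$ candidates satisfy \eqref{eq:mid}. Each contains the $v$ free nodes with probability at most $(1-\eta/2)^v$. So these pairs have proportion at most
$$(d+1)^b\,n\,(1-\eta/2)^v=o(d^{-2}).$$

\emph{Step 3: A second moment inequality.} Let $\cH$ be a set of narrow pairs, of proportion $\delta$. For $(i,H)\in\cH$, let $\nu(i,H)$ be the expected number of sets $H'\subset H+x+z$ with $(i,H')\in\cH$, where $x,z$ are random distinct nodes outside $H+i$. Put $\nu=0$ outside $\cH$.

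For random $i$ and $Y\not\ni i$ with $|Y|=d+2$, let $M$ count the sets $H\subset Y$ with $(i,H)\in\cH$. Then $\EE M=\binom{d+2}2\delta$ and $\EE M^2=\binom{d+2}2\EE\nu$. By Lemma~\ref{lem:basic}(c), $\Pr(M>0)\le16/(d+3)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\delta^2=O(d^{-3}\,\EE\nu).
\end{equation}

First let $\cH$ consist of the narrow pairs whose block has at most $d+w$ nodes. For fixed $i$, any $d-1$ nodes lie in at most one block, so they can be completed to a member of $\cH$ in at most $w+1$ ways. Every $H'\ne H$ contains $x$ or $z$. Thus $\nu\le1+O(d^2w/n)=O(d^{0.99})$, and \eqref{eq:cs} gives $\delta=O(d^{-2.01})$.

\emph{Step 4: The remaining narrow pairs.} Now let $\cH$ consist of the narrow pairs whose block $X$ has more than $d+w$ nodes. For $x\notin X+i$ and $S\subset X$ with $|S|=d-2$, put
$$N(x,S)=\{z\notin S+x+i:\ C_i|_{S+x+z}\text{ is $\tau$-stable}\}.$$
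Recall that a stable set with $d-1$ nodes in $X$ lies in $X$. In particular $N(x,S)\cap X=\emptyset$. For the same reason, a set $H'\ne H$ counted by $\nu$ either lies in $X$, or equals $S+x+z$ with $S\subset H$, $x\notin X$ and $z\in N(x,S)$. Hence
\begin{equation}\label{eq:nu}
\nu(i,H)\le O\Big(1+\frac{dW}n+\frac{d^2W^2}{n^2}\Big)+O(n^{-2})\sum_{x\notin X+i}\ \sum_{S\subset H}|N(x,S)| .
\end{equation}
Since $dW/n\le d^{0.35}$, the first term is $O(d^{0.7})$. Call $(x,S)$ \emph{near} if $C_{B+i}|_{X-B+x}$ is $\tau$-stable for some $B\subset S$ with $|B|\le b$, and \emph{far} otherwise.

\emph{Near terms.} Fix $(i,H)\in\cH$ and $x$. Suppose that some $(x,S)$ with $S\subset H$ is near, and fix a corresponding $B$. For each $z$, the two-element sets $H-S$ with $z\in N(x,S)$ are disjoint. Indeed, if two of them shared a node $a$, then $C_i|_{H-a+x+z}$ would be stable by \eqref{eq:glue}, which would force $x\in X$. Also, if $B\subset S$ and $z\in N(x,S)$, then \eqref{eq:glue} for the code $C_{B+i}$ gives $z\in X_B$. So each of the at most $W$ nodes of $X_B-H$ is counted at most $d$ times, and every other node at most $b$ times. This gives
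$$\sum_{S\subset H}|N(x,S)|\le dW+bn .$$
The near terms thus contribute $O(dW/n+b)=O(d^{0.7})$ to \eqref{eq:nu}.

\emph{Far terms.} Fix $i$, the block $X$, and $x$. Call a set $Z\subset X$ of size $d-4$ \emph{skew} if the two-dimensional code $C_{Z+i}|_{X-Z+x}$ is not $\tau$-stable. For such a set, the points of $X-Z$ lie on a circle that misses the point of $x$. The points of $N(x,Z+a+a')$ lie on the circle through the points of $x,a,a'$. They avoid the first circle, because distinct circles share at most two points. By Lemma~\ref{lem:circle}, the sets $N(x,S)$ with $Z\subset S\subset X$ are pairwise disjoint. There are at least $w^2/2$ of them, so their average size is at most $2n/w^2$.

We claim that, if $(x,S)$ is far, at least a fraction $b/d$ of the sets $Z\subset S$ are skew. Let $P_y\in\PP^{k-2}$ be the points of $C_i$, and let $\psi$ be the projectivity with $\psi(P_y^\tau)=P_y$ for all $y\in X$. The points of $S$ form a basis, in which $P_x$ and $\psi(P_x^\tau)$ have nonzero coordinates. Let $r(a)$, $a\in S$, be the ratios of these coordinates. For $B\subset S$, the code $C_{B+i}|_{X-B+x}$ is stable exactly when the two points have the same projection from $B$, that is, when $r$ is constant on $S-B$. If $(x,S)$ is far, each $r(a)$ therefore differs from more than $b$ of the other ratios. Whenever $r(a)\ne r(a')$, the set $S-a-a'$ is skew. This proves the claim.

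Averaging over $Z\subset S\subset X$ now gives
$$\EE_{S\subset X}\big[\,|N(x,S)|\cdot\mathbf 1\{(x,S)\text{ is far}\}\,\big]\le\frac{2dn}{bw^2}.$$
So the far terms in \eqref{eq:nu}, averaged over \emph{all} $d$-subsets $H$ of $X$, contribute $O(d^3/(bw^2))$.

It remains to count these $d$-subsets. Suppose that $\tau$ separates $i$ from $Y$ and $|Y|>d$. By \eqref{eq:glue}, the code $C|_{Y-a+i}$ is stable for at most one $a\in Y$. Deleting random nodes from $X$ one at a time, we see that $\tau$ separates $i$ from at least a fraction $\prod_{y=d+1}^{|X|}(1-1/y)=d/|X|$ of the $d$-subsets of $X$. By \eqref{eq:first}, the pairs $(i,H)$ with $H$ inside a $(\tau,i)$-block of size at most $d+W$ therefore have proportion at most $\delta_0(d+W)/d=O(W/d^3)$.

Combining these estimates,
$$\EE\nu=O\Big(d^{0.7}\delta+\frac W{bw^2}\Big),\qquad\frac W{bw^2}=O(d^{1.82}n^{-1.5})=O(d^{-1.03}).$$
Now \eqref{eq:cs} gives $\delta^2=O(d^{-2.3}\delta+d^{-4.03})$, so $\delta=O(d^{-2.01})$. This completes the proof.
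\end{IEEEproof}

\section{A lower bound for all scalar MSR codes}\label{sec:lower}
We first prove the structure theorem. Throughout this section, $\omega$ is the number of distinct primes dividing $l$.

\begin{theorem}\label{thm:structure}
Fix $\eps\in(0,1)$. Consider a sequence of scalar MSR codes $C$ with $k\ge4$ and $d\to\infty$, such that
$$\log l\le(1-\eps)n\log n\quad\text{and}\quad\log l=O(t_0\log t_0),\qquad t_0=t(n,d).$$
Then $n/d\to\infty$. Moreover, there are sets $B$ with $|B|\le\min(4\sqrt d,\,k-4)$ such that $(1-o(1))n$ nodes of $C_B$ lie on one normal curve. If $s\ge3$, one can take $B=\emptyset$.
\end{theorem}
\begin{IEEEproof}
We have $l\ge\omega!$. By Lemmas~\ref{lem:sep} and \ref{lem:basic}(a), the nodes of a $(d+1)$-set require distinct primes. Hence, for large $d$,
\begin{equation}\label{eq:omega}
d+1\le\omega\le(1-\eps/2)n .
\end{equation}
Lemma~\ref{lem:basic}(a) also shows that the automorphisms belonging to one prime separate at most a proportion $1/(d+1)$ of all pairs. We will use the following pigeonhole fact: if $\omega+3$ nodes are each assigned a prime divisor of $l$, there are distinct nodes $i_1,j_1,i_2,j_2$ such that $i_u$ and $j_u$ have the same prime for $u=1,2$.

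Fix $0<\eta\le\eps/10$. By passing to subsequences it suffices to treat the three cases below. We show that the first is impossible, and that in the other two a curve contains at least $(1-5\eta)n$ nodes.

If $n\le d^{100}$, let $\cT'$ consist of the members of $\cT$ that belong to primes greater than $\sqrt d$. By \eqref{eq:tup},
$$|\cT'|\le2\log l/\log d=O(t_0)=O(\min(n,d^2)).$$
The other primes separate a proportion $O(d^{-1/2})$ of the pairs. Lemma~\ref{lem:sep} and Proposition~\ref{prop:large} now give
\begin{equation}\label{eq:most}
\text{a proportion $1-o(1)$ of all pairs are $\tau$-regular for some $\tau\in\cT'$.}
\end{equation}

\emph{Case 1: $n\le cd$ for a constant $c$.} Here $b=0$. For a large $(\tau,i)$-block $X$ with $\tau\in\cT'$, call $[n]-X-i$ a \emph{gap} of $i$. By \eqref{eq:most}, for almost all pairs the set $H$ misses some gap of $i$. By \eqref{eq:omega}, any four large sets share at least $k+1$ nodes. In particular, each $\tau$ gives each node at most one gap.

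We claim that one $\tau$ gives gaps of size at most $u$ to at most $(2u+1)(u+1)$ nodes. Join two such nodes if one lies in the gap of the other. This graph has average degree at most $2u$, so it has an independent set $I$ containing at least a fraction $1/(2u+1)$ of its vertices. It suffices to show $|I|\le u+1$, and we may assume $|I|\ge2$.

Let $X_i$ be the large block of $i\in I$. By Lemma~\ref{lem:basic}(a), the code $C$ is $\tau$-stable on each set $(X_i\cap X_j)+i+j$ with distinct $i,j\in I$. By \eqref{eq:glue}, it is stable on the union $S$ of these sets. Since $C|_{X_i+i}$ is not stable, there is a node $y_i\in X_i-S$. This node lies in the gap of every $j\in I-i$. The nodes $y_i$ are therefore distinct, and $|I|-1\le u$. The claim follows.

Put $\gamma=1-1/(2c)$. Define the weight of a node as $\sum_G\gamma^{|G|}$, summed over its gaps $G$. By the claim, the total weight is $O(|\cT'|)=O(n)$. By Lemma~\ref{lem:basic}(a), at most $\omega$ nodes have an empty gap. Hence at least $\eps n/4$ nodes $i$ have bounded weight and no empty gap.

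For such a node, choose each other node independently with probability $1/(2c)$. Increasing events are positively correlated \cite{Harris}, so the chosen set meets all gaps of $i$ with probability at least
$$\prod_G(1-\gamma^{|G|})\ge\exp\Big(-2c\sum_G\gamma^{|G|}\Big)=\Omega(1).$$
With probability $1-o(1)$ the chosen set has at most $d$ nodes, and completing it at random gives a uniform $H$. So for a proportion $\Omega(1)$ of all pairs, $H$ meets every gap of $i$. This contradicts \eqref{eq:most}.

\emph{Case 2: $n/d\to\infty$ and $n\le d^{100}$.} By \eqref{eq:most} and \eqref{eq:omega}, some $H$ forms a regular pair with $(1-o(1))(n-d)\ge\omega+3$ nodes. Choose four of them by the pigeonhole fact. Each comes with a subset of $H$ of size at most $b$, and with a large set containing $H$. Let $B$ be the union of the four subsets, and $X$ the intersection of the four large sets. Then $|B|\le4b\le k-4$, because $b>0$ only when $k=d-1$.

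By Lemma~\ref{lem:basic}(b), each of the four nodes $i$ is separated from $H-B$ in $C_B$. The code $C_{B+i}|_{X-B}$ is stable under the same automorphism, so $i$ is also separated from $X-B$. Proposition~\ref{prop:curve}, applied to $C_B$, gives a normal curve with at least $(1-4\eta)n-O(d)\ge(1-5\eta)n$ nodes.

\emph{Case 3: $n>d^{100}$.} Put $m=\lceil\log_2l\rceil$. By \eqref{eq:omega} and \eqref{eq:tup}, we have $d<\omega\le m=O(d^2\log^2n)$, so $m\le n^{1/40}$. Call a block \emph{rich} if it has at least $n/m^2$ nodes. By Lemma~\ref{lem:johnson}, there are at most $2m^2$ rich $(\tau,i)$-blocks for each $\tau$ and $i$.

Given $i$ and $d-1$ nodes of $H$, each $\tau$ has at most one block containing these nodes. The last node of $H$ falls into such a block that is not rich with probability at most $m\cdot(n/m^2)/(n-d)=o(1)$. The primes $2$ and $3$ separate a proportion $o(1)$ of the pairs. So almost every pair is separated, with a rich block, by an automorphism belonging to a prime $p\ge5$.

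By averaging, there is a set $I$ of $3m$ nodes such that almost every $H$ forms such a pair with at least $2m\ge\omega+3$ nodes of $I$. For each of these sets $H$, choose four nodes by the pigeonhole fact and intersect their blocks. The intersection $X$ contains $H$, and the four nodes are separated from it. At most $(3m\cdot m\cdot2m^2)^4=O(m^{16})$ sets $X$ arise in this way.

Discard all nodes of the sets $X$ of size less than $4k$. For each of the other sets, apply Proposition~\ref{prop:curve} and discard the at most $3k$ nodes off its curve. Also discard the nodes that lie on two distinct curves; two such curves meet in at most $k^2$ points. In total we have discarded $O(m^{34})=o(n)$ nodes. The curves divide the remaining nodes of the sets $X$ into disjoint classes. Two random nodes of a random $H$ are a uniform couple of distinct nodes, and they lie in the same class with probability $1-o(1)$. Hence one class has $(1-o(1))n$ nodes, and we take $B=\emptyset$.
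\end{IEEEproof}

We can now finish the proof of the main theorem. Step 1 fixes five reference points on the curve, much as three points of the line are fixed in \cite{Fang,Li}. Step 2 adapts the own-subset argument for cover-free families \cite{EFF,Furedi}.

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that, for some $\eps$, there is a sequence of scalar MSR codes with $d\to\infty$ and
\begin{equation}\label{eq:contra}
\log l<(1-\eps)\,t\log t,\qquad t=t_\eps .
\end{equation}
We have $t\to\infty$ and $t\le t_0\le n$, so Theorem~\ref{thm:structure} and \eqref{eq:omega} apply. Put $D=C_B$, $k'=k-|B|\ge4$ and $d'=d-|B|$. Let $\Gamma$ be the normal curve, $L$ its hyperplane bundle, and $X$ the set of $(1-o(1))n$ nodes on it. By Lemmas~\ref{lem:sep} and \ref{lem:basic}(b), every node of $D$ is separated from every set of $d'$ other nodes by some $\tau\in\cT$.

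\emph{Step 1: A disjunct family.} Say that an isomorphism $f:\Gamma\to\Gamma^\tau$ \emph{matches} $x$ if $f(P_x)=P_x^\tau$, where $P_x$ are the points of $D$. Fix $Z\subset X$ with $|Z|=5$, and define
$$A_\tau=\{x\in X-Z:\ \text{no isomorphism $\Gamma\to\Gamma^\tau$ matches all nodes of $Z+x$}\},\qquad\tau\in\cT .$$
If $f$ matches a node for $\tau$, then $f^{\tau^{e-1}}\circ\dots\circ f^\tau\circ f$ matches it for $\tau^e$. So the sets $A_\tau$ that belong to one prime are nested.

We claim that the family $(A_\tau)_{\tau\in\cT}$ is $(d'-6)$-disjunct on $X-Z$. Take a node $i\in X-Z$ and at most $d'-6$ other nodes of $X-Z$. Choose a set $H_0\subset X-i$ of size $d'-1$ that contains these other nodes and $Z$. There are $|X|-d'>\omega$ nodes $y\in X-H_0-i$. So for two of them, $y_1$ and $y_2$, the automorphisms separating $i$ from $H_0+y_1$ and from $H_0+y_2$ belong to the same prime. Let $\tau$ be the one of smaller order. Since $|H_0|\ge k'$, \eqref{eq:glue} shows that $\tau$ separates $i$ from $H=H_0+y_1+y_2$.

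The code $D_i|_H$ is the evaluation code of $L(-P_i)$. It has dimension $k'-1\ge3$ and codimension $s+1\ge3$. Lemma~\ref{lem:iso} gives an isomorphism $f:\Gamma\to\Gamma^\tau$ that matches $H$ and identifies $L(-P_i)$ with its conjugate. If $f$ matched $i$ as well, then $f^*L^\tau\cong L$, and $D|_{H+i}$ would be $\tau$-stable. So $f$ does not match $i$. Since $f$ is the only isomorphism that matches $Z$, we get $i\in A_\tau$ and $A_\tau\cap H=\emptyset$. This proves the claim.

\emph{Step 2: Removing the small primes.} Call a prime divisor of $l$ \emph{small} if it is at most $p_0=t/\log^2t$. For a small prime $p$, let $e_p(x)$ count the automorphisms $\tau$ belonging to $p$ with $x\in A_\tau$. If $e_p(x)\ge e_p(i)$, then by nestedness each of these sets that contains $i$ also contains $x$.

Put $\eta=\eps/4$ and $u=\lfloor\eta d\rfloor$. Given a $u$-set $U\subset X-Z$, call a small prime $p$ \emph{active} for $i\in X-Z-U$ if $e_p(i)>\max_{x\in U}e_p(x)$. For random $U$ and $i$, this has probability at most $1/(u+1)$. We can therefore fix $U$ so that all but $\eta n$ of these nodes have at most $p_0/(\eta u)$ active primes. For each such node, split its active primes into at most $u$ nonempty groups, each of size at most
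$$h=\lceil p_0/(\eta u^2)\rceil .$$

Call the node $i$ \emph{isolated} if, for one of its groups, no other $x\in X-Z$ satisfies $e_p(x)\ge e_p(i)$ for all $p$ in the group. There are $o(n)$ isolated nodes. Indeed, if $h=1$, an isolated node is the unique maximizer of some $e_p$, so there are at most $p_0=o(n)$ of them. If $h\ge2$, then by \eqref{eq:tup}
$$h\le2p_0/(\eta u^2)=O(\log n/\log^2t).$$
An isolated node is the only common element of at most $h$ sets $A_\tau$. Since $|\cT|\le\log_2l\le t^2$, there are at most $(1+t^2)^h=n^{o(1)}$ such nodes.

Let $V$ be the set of nodes of $X-Z-U$ that have at most $p_0/(\eta u)$ active primes and are not isolated. Since $d=o(n)$, we have $|V|\ge(1-\eta-o(1))n\ge(1-\eps)n$. For $i\in V$, add to $U$ one node for each group of $i$, as provided by the fact that $i$ is not isolated. The resulting set $U_i\not\ni i$ has at most $2u$ nodes. It meets every $A_\tau$ that contains $i$ and belongs to a small prime.

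Now let $i\in V$, and let $H\subseteq V-i$ have at most $\lceil(1-\eps)d\rceil$ nodes. For large $d$ we have $|H\cup U_i|\le d'-6$. By Step 1, some $A_\tau$ contains $i$ and is disjoint from $H\cup U_i$, and this $\tau$ cannot belong to a small prime. Thus the sets $A_\tau\cap V$, with $\tau$ belonging to primes greater than $p_0$, form a $\lceil(1-\eps)d\rceil$-disjunct family on $V$. There are at least $t$ of them.

So $l$ has at least $t$ prime factors greater than $p_0$, counted with multiplicity, and
$$\log l\ge t\log p_0=(1-o(1))\,t\log t .$$
This contradicts \eqref{eq:contra} and completes the proof of Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, no.~9, pp. 4539--4551, 2010.

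\bibitem{Shanmugam} K.~Shanmugam, D.~S. Papailiopoulos, A.~G. Dimakis, and G.~Caire, ``A repair framework for scalar MDS codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, pp. 998--1007, 2014.

\bibitem{GW} V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~9, pp. 5684--5698, 2017.

\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``Optimal repair of Reed-Solomon codes: Achieving the cut-set bound,'' in \emph{Proc. 58th IEEE FOCS}, 2017, arXiv:1706.00112.

\bibitem{Qiu} J.~Qiu, W.~Fang, S.-T. Xia, and F.-W. Fu, ``Reed-Solomon codes with optimal repair bandwidth: A basis-transformation approach,'' 2026, arXiv:2601.10685.

\bibitem{Fang} W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' 2026, arXiv:2610.37522.

\bibitem{Li} Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' 2026, arXiv:2610.34377.

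\bibitem{EFF} P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi, ``Families of finite sets in which no set is covered by the union of $r$ others,'' \emph{Israel J. Math.}, vol.~51, pp. 79--89, 1985.

\bibitem{KS} W.~H. Kautz and R.~C. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~10, no.~4, pp. 363--377, 1964.

\bibitem{HL} X.~Huang and H.~Liu, ``The asymptotic Erd\H{o}s--Frankl--F\"uredi cover-free conjecture,'' 2026, arXiv:2610.22021.

\bibitem{HZ} Y.~Hu and L.~Zhang, ``A proof of the strong Erd\H{o}s--Frankl--F\"uredi cover-free conjecture,'' 2026, arXiv:2610.24442.

\bibitem{DR} A.~G. D'yachkov and V.~V. Rykov, ``Bounds on the length of disjunctive codes,'' \emph{Problemy Peredachi Informatsii}, vol.~18, no.~3, pp. 7--13, 1982.

\bibitem{Furedi} Z.~F\"uredi, ``On $r$-cover-free families,'' \emph{J. Combin. Theory Ser. A}, vol.~73, pp. 172--173, 1996.

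\bibitem{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek, and M.~Reid, ``Embeddings of curves and surfaces,'' \emph{Nagoya Math. J.}, vol.~154, pp. 185--220, 1999.

\bibitem{HK} R.~Hartley and F.~Kahl, ``Critical configurations for projective reconstruction from multiple views,'' \emph{Int. J. Comput. Vision}, vol.~71, no.~1, pp. 5--47, 2007.

\bibitem{Harris} T.~E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56, pp. 13--20, 1960.
\end{thebibliography}

\end{document}
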